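\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\AFI}{\mathcal{A}_{FI}}

\title{Contracting against an Outsider with Arbitrary Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal offers a menu to an agent, who then plays against an outsider with whom she cannot contract. She wants the equilibrium to be unique. \citet{li} solves this problem when outsider decisions can be ranked by the incentives they give the agent and the ranking is quasi-concave. I remove both assumptions. For any compact action space, any outside options, and any implementable target, pure or mixed, I determine the maximal payoff guarantee and construct a robustly optimal contract. Payoffs need only be continuous, with the outsider's payoff strictly concave in his one-dimensional decision. The solution is the limit of an explicit minimax recursion. It has a closed form under ranked incentives, which disproves and corrects Li's conjecture on agents with full access to their actions. Under ranked incentives I also find the value for a multidimensional outsider. With unranked incentives and a two-dimensional outsider, the problem is NP-hard.
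\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A government that subsidizes a domestic firm cannot sign a contract with the firm's foreign rival. A platform that pays its leading creators cannot sign one with their imitators. The value of each contractual option to the agent then depends on what he expects a third party to do, while that party is guessing which option the agent will take. A principal who cannot choose among the resulting equilibria must pay to make the desired one unique.

\citet{li} introduced this problem and computed the payment under two assumptions. The first, \emph{ranked incentives}, says that of any two outsider decisions, one gives the agent a weakly higher marginal payoff at every action. The second, \emph{intuitive mixture}, says that this ranking is quasi-concave. Both exclude simple environments. The first fails if the outsider's move raises the return to effort at some effort levels and lowers it at others, and it does not apply to an agent who chooses among unordered projects or performs several tasks. The second fails if incentives are weakest at intermediate outsider decisions. This paper solves the problem without either assumption.

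The argument orders the outsider's decisions instead of the agent's incentives. Give each action a \emph{forbidden interval}, which runs from the outsider's reply to that action to his decision in the target outcome. A menu rules out all other equilibrium decisions exactly when no plan is optimal for the agent on its own forbidden interval, except at the target decision. This property survives when two menus are merged. The principal therefore faces no tradeoff among off-path plans, and one price schedule is best against all of the agent's expectations at once.

My main result, Theorem \ref{thm:main}, obtains this schedule from a monotone recursion. The principal offers every action at its scheduled price, less one lump sum. The agent's outside options affect only the lump sum, and the target matters only through the outsider's reply to it. The theorem covers all implementable targets, pure or mixed, and any compact action space.

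Under ranked incentives the recursion can be solved in closed form (Theorem \ref{thm:ranked}). Without intuitive mixture, an action counts only for the \emph{weakest} incentive on its forbidden interval. In a polynomial example, the principal can charge one sixth of what Li's formula would give. The closed form also solves the case in which the agent keeps access to all actions after refusing the contract. Li conjectured a transfer rule for this case. I show that the rule is wrong in general, because it overlooks free actions above the target, and I give the correct one.

The remaining results locate the limits of the theory. With ranked incentives, the outsider's decision may have any finite dimension (Theorem \ref{thm:multi}). With unranked incentives, the principal's value can be discontinuous in the payoffs, and her problem contains the max-plus inequality systems that describe mean-payoff games (Proposition \ref{prop:mpg}). If incentives are unranked and the outsider's decision is two-dimensional, the problem is NP-hard (Proposition \ref{prop:np}).

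\emph{Outline.} Section \ref{sec:model} presents the model. Section \ref{sec:main} solves it. Section \ref{sec:ranked} treats ranked incentives, and Section \ref{sec:disc} discusses the limits of the results. Proofs are in the appendices.

\paragraph{Literature review}
The closest work is \citet{li}, whose model and solution concept I adopt. I know of no other paper that relaxes either of his assumptions. Two of my steps have antecedents there. His Lemma 8 shows, under ranked incentives, that bad equilibria must be broken in a particular direction, and Claim \ref{cl:block} below is a counterpart that needs no ranking. His dual transfer is a conjugate of the agent's value function, of the kind studied by \citet{ns}; I take the conjugate over the forbidden interval only. My proofs do not rely on his results.

Unique implementation with externalities goes back to \citet{segal} and \citet{winter}, where the principal can contract with every player. \citet{ganli} study an employer who faces strategic uncertainty about the expectations of an outside labor market.

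My recursion has the form of the min-max operators that \citet{agg} associate with max-plus inequalities, and it resembles the value iteration for energy games in \citet{brim}. The new step is to show that optimal contracting reduces to such a recursion. Related hardness results concern the uniqueness of equilibrium in a given game \citep{gz} and subsidy design with many players \citep{bps}.

\section{Model}\label{sec:model}

There are a principal (she), an agent (he), and an outsider. The agent takes an action $a$ in a compact metric space $A$. The outsider takes a decision $r\in R=[\underline r,\overline r]$. The payoffs of the principal, the agent, and the outsider are continuous functions $u_P$, $u$, and $u_O$ on $A\times R$.

\paragraph{Timing and payoffs}
A \emph{plan} is a pair $(a,t)\in A\times\mathbb R$, and a \emph{menu} is a nonempty compact set of plans. A fixed menu $M_0$ lists the agent's outside options. A \emph{contract} is a menu that contains $M_0$. Li's main model has $A=[\underline a,\overline a]$ and $M_0=\{(\underline a,0)\}$. His full-access model has $M_0=A\times\{0\}$.

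The principal announces a contract. The agent then picks a plan $(a,t)$ while the outsider picks $r$. The three players receive $u_P(a,r)+t$, $u(a,r)-t$, and $u_O(a,r)$. For a menu $M$, let
\[
V_M(r):=\max_{(a,t)\in M}\,[u(a,r)-t],
\]
and let $B_M(r)$ be the set of maximizers. The correspondence $B_M$ has a closed graph.

\paragraph{Equilibrium and robust solution}
As in \citet{li}, $u_O$ is strictly concave in $r$. The outsider thus has a unique best reply $\rho(\beta)$ to each distribution $\beta$ over plans or actions. An \emph{equilibrium} of $M$ is a $\beta\in\Delta(M)$ supported on $B_M(\rho(\beta))$, and its \emph{decision} is $\rho(\beta)$. A menu \emph{implements} $\alpha\in\Delta(A)$ if it has exactly one equilibrium and the action distribution in that equilibrium is $\alpha$.

Let $\AFI$ be the set of targets that some menu implements. Each of them is also implemented by a contract: lower all transfers by a large constant and add $M_0$. If $M$ implements $\alpha$ and $r^*=\rho(\alpha)$, the principal earns
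\begin{equation}\label{eq:UP}
U_P(M)=\Sigma(\alpha)-V_M(r^*),\qquad \Sigma(\alpha):=\int[u_P(a,r^*)+u(a,r^*)]\,d\alpha(a).
\end{equation}
Her \emph{maximal payoff guarantee} $U_P^*(\alpha)$ is the supremum of $U_P(M)$ over contracts that implement $\alpha$. I call $\Sigma(\alpha)-U_P^*(\alpha)$ the \emph{least agent payoff}. A contract is \emph{robustly optimal for inducing $\alpha$} if it is the Hausdorff limit of contracts that implement $\alpha$ and whose payoffs tend to $U_P^*(\alpha)$.

\subsection{Assumptions}

Section \ref{sec:main} assumes nothing further. It uses only two properties of the outsider. First, $\rho$ is continuous, by the maximum theorem. Second,
\begin{equation}\label{eq:between}
\min_{a\in\supp\alpha}\rho(a)\le\rho(\alpha)\le\max_{a\in\supp\alpha}\rho(a)\qquad\text{for all }\alpha\in\Delta(A).
\end{equation}
This holds because each $u_O(a,\cdot)$ with $a\in\supp\alpha$ is strictly increasing below the left bound and strictly decreasing above the right bound.

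For comparison, here are Li's two assumptions. I impose them only where I say so.

\begin{assumption}[Ranked incentives]\label{as:rank}
$A=[\underline a,\overline a]$ and $\frac{\partial u}{\partial a}(a,r)=\phi(a,h(r))$, where $h:R\to\mathbb R$ and $\phi$ are continuous and $\phi$ is strictly increasing in its second argument.\footnote{Li states the assumption as an order on $R$, for twice-differentiable payoffs. Taking $h(r)=\frac{\partial u}{\partial a}(\underline a,r)$ gives the form here.}
\end{assumption}

\begin{assumption}[Intuitive mixture]\label{as:mix}
The function $h$ is quasi-concave.
\end{assumption}

\section{Optimal Implementation}\label{sec:main}

Fix a target $\alpha$, and write $S:=\supp\alpha$ and $r^*:=\rho(\alpha)$. By (\ref{eq:UP}), the principal wants to minimize $V_M(r^*)$. Section \ref{sec:approach} finds the best price schedule up to a constant, and Section \ref{sec:result} determines the constant.

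\subsection{An Approach through Forbidden Intervals}\label{sec:approach}

The \emph{forbidden interval} $I(a)$ of an action $a$ is the closed interval with endpoints $\rho(a)$ and $r^*$. A menu is \emph{focused} if it has no equilibrium with a decision other than $r^*$.

\begin{claim}\label{cl:block}
A menu $M$ is focused if and only if $r\notin I(a)$ for all $r\ne r^*$ and $(a,t)\in B_M(r)$.
\end{claim}

Thus, at every wrong expectation $r$, the agent's choice must move the outsider strictly in the direction of $r^*$. Overshooting $r^*$ is allowed. A plan that is optimal in the union of two menus is optimal in one of them, so a union of two focused menus is focused.

The principal wants the agent to do well at wrong expectations, relative to his payoff at $r^*$. High payoffs there cost her nothing on path, and they make the outside options unattractive. To find how high they can be, let $v$ be a continuous candidate for the agent's value function, normalized so that $v(r^*)=0$. Define
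\begin{equation}\label{eq:P}
Pv(a):=\max_{s\in I(a)}\,[u(a,s)-v(s)].
\end{equation}
At any price above $Pv(a)$, action $a$ yields less than $v$ on all of its forbidden interval, so it is safe to offer. The on-path plans yield $W$, and no normalized value function exceeds $v^0$, where
\[
W(r):=\max_{a\in S}\,[u(a,r)-u(a,r^*)],\qquad v^0(r):=\max_{a\in A}\,[u(a,r)-u(a,r^*)].
\]
Offering the on-path plans, and every action at $\eps>0$ above $Pv$, produces the value function
\begin{equation}\label{eq:Gamma}
\Gamma_\eps v(r):=\max\Big\{W(r),\ \max_{a\in A}\,[u(a,r)-Pv(a)-\eps]\Big\}.
\end{equation}

\begin{claim}\label{cl:iter}
The iterates $\Gamma_\eps^nv^0$ decrease uniformly to a continuous function $v_\eps$ with $v_\eps=\Gamma_\eps v_\eps$ and $v_\eps(r^*)=0$. Every continuous $v$ with $v(r^*)=0$ and $v\le\Gamma_\eps v$ satisfies $v\le v_\eps$. As $\eps\downarrow0$, $v_\eps$ increases uniformly to a continuous function $v^*$.
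\end{claim}

The recursion describes a zero-sum game between the principal and a skeptic. At position $r$, the principal may stop and collect $W(r)$. Otherwise she pays $\eps$ and names an action $a$. The skeptic answers with some $s\in I(a)$, she collects $u(a,r)-u(a,s)$, and play moves to $s$. The value of the $n$-round game with terminal payoff $v^0$ is $\Gamma_\eps^nv^0$.

The next two claims show that $v^*$ bounds what the principal can achieve and that the bound is tight. Put
\begin{equation}\label{eq:tau}
\tau_\eps:=Pv_\eps+\eps,\qquad \tau^*:=Pv^*=\lim_{\eps\downarrow0}\ \lim_{n\to\infty}P\,\Gamma_\eps^nv^0 .
\end{equation}

\begin{claim}\label{cl:upper}
Every focused menu $M$ satisfies $V_M-V_M(r^*)\le v^*$.
\end{claim}

\begin{claim}\label{cl:lower}
Let $\alpha\in\AFI$. For each $\eps>0$, some menu $N_\eps$ implements $\alpha$, has $V_{N_\eps}(r^*)=0$ and $V_{N_\eps}\ge v_\eps$, and satisfies
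\[
\{(a,\tau_\eps(a)):a\in A\}\subset N_\eps\subset\{(a,t):\tau^*(a)\le t\le\tau_\eps(a)\}.
\]
\end{claim}

\subsection{Main Result}\label{sec:result}

It remains to lower all prices until no outside option is cheaper than the schedule.

\begin{theorem}\label{thm:main}
Let $\alpha\in\AFI$, let $\tau^*$ be given by (\ref{eq:tau}), and put
\[
\Pi:=\max_{(a,t)\in M_0}\,[\tau^*(a)-t],\qquad t^*(a):=\tau^*(a)-\Pi .
\]
Then
\[
U_P^*(\alpha)=\Sigma(\alpha)-\Pi=\int[u_P(a,r^*)+t^*(a)]\,d\alpha(a),
\]
and $M^*:=M_0\cup\{(a,t^*(a)):a\in A\}$ is robustly optimal for inducing $\alpha$.
\end{theorem}

The schedule $\tau^*$ does not involve $M_0$, so outside options only shift the transfers by a constant. The details of the target matter just as little.

\begin{corollary}\label{cor:indep}
For $\alpha\in\AFI$, $v^*$ is the pointwise supremum of $V_M-V_M(r^*)$ over focused menus. Hence $\Pi$ and $M^*$ depend on $\alpha$ only through $\rho(\alpha)$.
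\end{corollary}

In choosing among outcomes, the principal therefore maximizes her joint surplus with the agent, minus a cost attached to the outsider's decision alone.

\paragraph{An unranked example}
Let $A=R=[-1,1]$, $M_0=\{(-1,0)\}$, and
\[
u_O(a,r)=-(r-a)^2,\qquad u(a,r)=a^2r^2-\sigma ar,\qquad \sigma\in[0,1].
\]
The target is $a=0$, so $r^*=0$. Incentives are not ranked.

If $\sigma>0$, consider the contract $\{(-1,0),(1,0),(0,-\eta)\}$ with $\eta>0$. Action $1$ beats action $-1$ whenever $r<0$, action $-1$ beats action $1$ whenever $r>0$, and action $0$ is uniquely optimal at $r=0$. By Claim \ref{cl:block}, this contract implements the target for every $\eta>0$, so $\Pi=0$. The outside option and an action beyond the target block each other.

If $\sigma=0$, a plan that is optimal at $r\neq0$ is also optimal at $-r$, so Claim \ref{cl:block} forces $|a|<|r|$. As a function of $z=r^2$, the agent's value is then convex with slope at most $z$. It rises by at most $1/2$ from $z=0$ to $z=1$, where the outside option yields $1$. Hence $\Pi\ge1/2$. The principal's value jumps at $\sigma=0$, so no formula that is continuous in the payoffs can replace Theorem \ref{thm:main}.

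\medskip
The function $v^*$ is defined for every target, and it also serves to test implementability.

\begin{proposition}\label{prop:impl}
Every pure action is in $\AFI$. Every nondegenerate $\alpha\in\AFI$ satisfies:
\begin{enumerate}
\item[(a)] $S=\{b,c\}$ with $\rho(b)<r^*<\rho(c)$, and no other mixture of $b$ and $c$ has reply $r^*$;
\item[(b)] $v^*(r)>u(a,r)-u(a,r^*)$ for all $a\in S$ and $r\in I(a)\setminus\{r^*\}$.
\end{enumerate}
Suppose that (a) holds, that $u_r:=\partial u/\partial r$ exists and is continuous, and that $u_r(b,r^*)\ne u_r(c,r^*)$. Then $\alpha\in\AFI$ if and only if (b) holds and $u_r(b,r^*)>u_r(c,r^*)$.
\end{proposition}

\section{Ranked Incentives}\label{sec:ranked}

This section imposes Assumption \ref{as:rank} but not Assumption \ref{as:mix}. Write $\Theta:=h(R)$ and $\theta^*:=h(r^*)$.

\subsection{A Closed Form}

By (\ref{eq:between}) and continuity, there is an action $a^*\in[\min S,\max S]$ with $\rho(a^*)=r^*$. Let $h^-(a)$ and $h^+(a)$ be the minimum and maximum of $h$ on $I(a)$, and define
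\[
\vartheta(a):=\begin{cases}\max_{x\le a}h^-(x)&\text{if }a\le a^*,\\ \min_{x\ge a}h^+(x)&\text{if }a\ge a^*.\end{cases}
\]
This function is continuous and nondecreasing, with $\vartheta(a^*)=\theta^*$.

\begin{theorem}\label{thm:ranked}
Under Assumption \ref{as:rank}, for every $\alpha\in\AFI$ and every $M_0$, the schedule in Theorem \ref{thm:main} is
\begin{equation}\label{eq:closed}
\tau^*(a)=u(a^*,r^*)+\int_{a^*}^a\phi(x,\vartheta(x))\,dx .
\end{equation}
In particular, if $M_0=\{(\underline a,0)\}$, then $t^*(a)=\int_{\underline a}^a\phi(x,\vartheta(x))\,dx$.
\end{theorem}

Under Assumption \ref{as:mix}, $h^-(x)=\min\{h(\rho(x)),\theta^*\}$, and Theorem \ref{thm:ranked} returns the value in Li's Theorem 1. Without it, a dip in incentives on the way to $r^*$ erases the gains made before the dip. For example, let $A=R=[0,1]$, $M_0=\{(0,0)\}$, $u_O=-(r-a)^2$, and $u=a(2r-1)^2$, with target $a^*=1$. Incentives are the same at the outside option and at the target, so Li's formula would give a transfer of $1$. In fact $\vartheta=0$ on $[0,1/2]$, and $t^*(1)=\int_{1/2}^1(2x-1)^2dx=1/6$.

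\subsection{Full Access}

When $M_0=A\times\{0\}$, the lump sum is $\Pi=\max\tau^*$. Theorems \ref{thm:main} and \ref{thm:ranked} then give the following.

\begin{corollary}\label{cor:full}
Under Assumption \ref{as:rank} and full access, the robustly optimal contract $M^*$ has transfers
\[
t^*(a)=\min_{b\in A}\int_b^a\phi(x,\vartheta(x))\,dx .
\]
\end{corollary}

\citet[Section 5]{li} treats full access when externalities are pure and $u$ is concave in $a$. For the general case, he conjectures that the transfer follows his marginal formula, except that it is held at zero whenever it would turn positive. Started at $\underline a$, that rule charges
\[
\min_{b\le a^*}\int_b^{a^*}\phi(x,\vartheta(x))\,dx
\]
for a pure target $a^*$ under Assumptions \ref{as:rank} and \ref{as:mix}. By Corollary \ref{cor:full}, this is correct if and only if $\tau^*$ has a maximizer at or below $a^*$.

This condition can fail under all of Li's maintained assumptions. Let $A=[-1,1]$, $R=[0,1]$, and
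\[
u_O(a,r)=-(r-a^2)^2,\qquad u(a,r)=a^2+a\big(r-r^2-\tfrac1{20}\big).
\]
Here $h(r)=r-r^2$ is concave and $\phi(x,\theta)=2x+\theta-\frac1{20}$. Without a contract the agent plays only $\pm1$, because $u$ is strictly convex in $a$. The outsider replies with $r=1$, so the unique equilibrium has $a=-1$.

Take the target $a^*=0$. Then $r^*=0$ and $\theta^*=0=\min h$, so $\vartheta=0$ on $[-1,0]$. The conjectured subsidy is $-\int_{-1}^0(2x-\frac1{20})\,dx=\frac{21}{20}$. Above the target, $\vartheta(x)=h(\min\{x^2,\frac12\})$ and $\int_0^1\vartheta(x)\,dx=\frac14-\frac{\sqrt2}{15}$. Since $\tau^*$ is convex, its maximum is at an endpoint, and the required subsidy is
\[
-t^*(0)=\max\Big\{\frac{21}{20},\ \frac65-\frac{\sqrt2}{15}\Big\}\approx1.106>\frac{21}{20}.
\]
The conjectured subsidy makes the target an equilibrium. It is too small to block the free action $a=1$ on its forbidden interval.

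\subsection{A Multidimensional Outsider}

Now let $R$ be a compact convex subset of $\mathbb R^d$, with $u_O$ still strictly concave in $r$. Forbidden intervals are no longer available. Under ranked incentives, however, only the index $G(\beta):=h(\rho(\beta))$ matters to the agent. For actions $b$ and $c$, let
\[
m(b,c):=\min_{\lambda\in[0,1]}G\big(\lambda\delta_b+(1-\lambda)\delta_c\big)
\]
be the weakest incentive that a mixture of the two can generate.

\begin{theorem}\label{thm:multi}
Let $R\subset\mathbb R^d$, let Assumption \ref{as:rank} hold, and let $M_0=\{(\underline a,0)\}$. For every $\alpha\in\AFI$, with $a_\alpha:=\min S$,
\[
U_P^*(\alpha)=\Sigma(\alpha)-u(a_\alpha,r^*)+T,\qquad T:=\sup\sum_{k=0}^{n-1}\int_{b_k}^{b_{k+1}}\phi(x,\theta_k)\,dx .
\]
The supremum is over finite chains $\underline a=b_0<\dots<b_n=a_\alpha$, and
\[
\theta_k:=\min\Big\{\theta^*,\ \min_{j\ge k}m(b_j,b_{j+1})\Big\}.
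\]
\end{theorem}

The proof constructs contracts that approach this value. It uses only the continuity of $\rho$ and that $\Theta$ is an interval. It therefore also applies to several outsiders whose joint response is unique and continuous.

\section{Discussion}\label{sec:disc}

\paragraph{Why a recursion appears}
The minimax structure of Theorem \ref{thm:main} belongs to the problem itself. For matrices $C,D\in[0,1]^{m\times n}$, consider the system
\begin{equation}\label{eq:trop}
\max_k\,(C_{ik}+x_k)<\max_k\,(D_{ik}+x_k),\qquad i=1,\dots,m,
\end{equation}
in the unknown $x\in\mathbb R^n$. Two-sided max-plus systems of this kind are the algebraic form of mean-payoff games \citep{agg,afgkl}.

\begin{proposition}\label{prop:mpg}
Given $C$, $D$, and $K>4$, one can construct in polynomial time an instance of the model in Section \ref{sec:model}, with $2n+1$ actions and a pure target, such that $\Pi\le2$ if (\ref{eq:trop}) has a solution and $\Pi\ge K-2$ otherwise.
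\end{proposition}

\paragraph{Why one dimension is needed}
Theorem \ref{thm:main} uses a one-dimensional outsider decision, and Theorem \ref{thm:multi} uses a one-dimensional incentive index. Without either, two off-path plans that are safe separately can form a mixed equilibrium together. The principal must then choose between them.

\begin{proposition}\label{prop:np}
Let $R\subset\mathbb R^2$ be a rectangle, $A$ finite, $u_O$ quadratic and strictly concave in $r$, and $u$ piecewise linear in $r$. For a pure target and a single outside option, it is NP-hard to decide whether the least agent payoff is $0$ or at least $1$.
\end{proposition}

\paragraph{What remains open}
Theorem \ref{thm:main} covers every implementable target, but Proposition \ref{prop:impl} does not decide implementability for a mixed target with $u_r(b,r^*)=u_r(c,r^*)$ or with nondifferentiable $u$. Theorem \ref{thm:multi} is proved only for the outside option $(\underline a,0)$. I do not treat outsiders with several best replies.

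\appendix
\section{Proofs for Section \ref{sec:main}}

If $M$ implements $\alpha$, the actions of the plans in $B_M(r^*)$ form a closed set of full $\alpha$-measure. Therefore
\begin{equation}\label{eq:onpath}
\big(a,\ u(a,r^*)-V_M(r^*)\big)\in B_M(r^*)\qquad\text{for all }a\in S.
\end{equation}
I also use the following intermediate value argument.

\begin{lemma}\label{lem:ivt}
Let $X$ be a compact interval and $M$ a menu. Let $B$ be a correspondence from $X$ to $M$ with nonempty values and a closed graph, and let $F:\Delta(M)\to X$ be continuous. If $F(\beta)\le x$ for some $\beta\in\Delta(B(x))$, then $F(\beta')=x'$ for some $x'\le x$ and $\beta'\in\Delta(B(x'))$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
The correspondence $y\mapsto\Delta(B(y))$ has a closed graph, and $\Delta(M)$ is compact. So there is a least $x'\le x$ such that some $\beta_1\in\Delta(B(x'))$ has $F(\beta_1)\le x'$. Some $\beta_2\in\Delta(B(x'))$ has $F(\beta_2)\ge x'$. This is trivial if $x'=\min X$. Otherwise, take a limit of elements of $\Delta(B(y))$ as $y\uparrow x'$, all of which have $F>y$. By continuity, some mixture of $\beta_1$ and $\beta_2$ has $F=x'$. The reversed statement is symmetric.
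\end{proof}

\subsection{Proof of Claim \ref{cl:block}}

For $r<r^*$, the condition $r\notin I(a)$ means $\rho(a)>r$. If it holds for all plans in $B_M(r)$, then (\ref{eq:between}) gives $\rho(\beta)>r$ for all $\beta\in\Delta(B_M(r))$, so no equilibrium has decision $r$. If it fails for some plan in $B_M(r)$, then Lemma \ref{lem:ivt} with $F=\rho$ gives an equilibrium whose decision is at most $r<r^*$. The case $r>r^*$ is symmetric. \qed

\subsection{Proof of Claim \ref{cl:iter}}

The correspondence $I$ is continuous, so $Pv$ is continuous whenever $v$ is. The operator $P$ reverses order, $\Gamma_\eps$ preserves order, and both are nonexpansive in the supremum norm. All functions $\Gamma_\eps v$ share a modulus of continuity, since each is a maximum of functions $u(a,\cdot)$ plus constants.

If $v(r^*)=0$, then $Pv(a)\ge u(a,r^*)$ because $r^*\in I(a)$. Hence $W\le\Gamma_\eps v\le v^0$, and in particular $\Gamma_\eps v(r^*)=0$. Taking $v=v^0$ shows that the iterates decrease and stay above $W$. By equicontinuity they converge uniformly. The limit $v_\eps$ is a fixed point and vanishes at $r^*$.

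If $v(r^*)=0$ and $v\le\Gamma_\eps v$, then $v\le v^0$. By induction, $v\le\Gamma_\eps^nv^0$ for all $n$, so $v\le v_\eps$. For $\eps'<\eps$, one has $v_\eps=\Gamma_\eps v_\eps\le\Gamma_{\eps'}v_\eps$, so $v_\eps\le v_{\eps'}$. The family $(v_\eps)$ is equicontinuous and bounded by $v^0$, so it converges uniformly as $\eps\downarrow0$. \qed

\subsection{Proof of Claim \ref{cl:upper}}

Shift all transfers so that $V_M(r^*)=0$. Fix $\delta>0$ and let $v:=\max\{W,V_M-\delta\}$, so that $v(r^*)=0$. I first show that
\begin{equation}\label{eq:gap}
u(a,s)-t-\delta<v(s)\qquad\text{for all }(a,t)\in M\text{ and }s\in I(a).
\end{equation}
If $s\ne r^*$, Claim \ref{cl:block} gives $u(a,s)-t<V_M(s)\le v(s)+\delta$. If $s=r^*$, the left side of (\ref{eq:gap}) is at most $-\delta$ and the right side is zero.

The triples $(a,t,s)$ in (\ref{eq:gap}) form a compact set, so the gap is at least some $\eps>0$. That is, $Pv(a)+\eps\le t+\delta$ for all $(a,t)\in M$. Consequently,
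\[
\max_{a\in A}\,[u(a,r)-Pv(a)-\eps]\ge V_M(r)-\delta\qquad\text{for all }r,
\]
and so $\Gamma_\eps v\ge v$. Claim \ref{cl:iter} gives $V_M-\delta\le v\le v_\eps\le v^*$. Let $\delta\downarrow0$. \qed

\subsection{Proof of Claim \ref{cl:lower}}

Take a menu $Q$ that implements $\alpha$, shifted so that $V_Q(r^*)=0$. For a pure target $a^*$, one can take $Q=\{(a^*,u(a^*,r^*))\}$. By (\ref{eq:onpath}), $V_Q\ge W$. Let
\[
N:=Q\cup\{(a,\tau_\eps(a)):a\in A\}.
\]
Then $V_N\ge\Gamma_\eps v_\eps=v_\eps$.

At any $s\in I(a)$, the plan $(a,\tau_\eps(a))$ yields at most $v_\eps(s)-\eps$, so it is not optimal in $N$. A plan of $Q$ that is optimal in $N$ is optimal in $Q$, and $Q$ is focused. By Claim \ref{cl:block}, $N$ is focused. Since $r^*$ lies in every forbidden interval, $B_N(r^*)=B_Q(r^*)$. Hence $N$ and $Q$ have the same equilibria, and $V_N(r^*)=0$.

Let $N_\eps$ be the compact set of plans $(a,t)\in N$ with $t\le\tau_\eps(a)$. The deleted plans are strictly dominated, so the value function and the equilibria are unchanged. Finally, each $(a,t)\in N_\eps$ satisfies $u(a,\cdot)-t\le V_{N_\eps}\le v^*$ by Claim \ref{cl:upper}, which gives $t\ge\tau^*(a)$. \qed

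\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:indep}}

Let the contract $M$ implement $\alpha$. For $(a,t)\in M_0\subset M$ and $s\in I(a)$, Claim \ref{cl:upper} gives
\[
u(a,s)-t\le V_M(s)\le V_M(r^*)+v^*(s).
\]
Hence $\tau^*(a)-t\le V_M(r^*)$, and so $V_M(r^*)\ge\Pi$. By (\ref{eq:UP}), $U_P^*(\alpha)\le\Sigma(\alpha)-\Pi$.

For the converse, define
\[
\Pi_\eps:=\eps+\max_{(a,t)\in M_0}[\tau_\eps(a)-t],\qquad M_\eps:=M_0\cup\{(a,t-\Pi_\eps):(a,t)\in N_\eps\}.
\]
Each $(a,t)\in M_0$ is strictly dominated by the plan $(a,\tau_\eps(a)-\Pi_\eps)\in M_\eps$. So $M_\eps$ is a contract that implements $\alpha$, and $U_P(M_\eps)=\Sigma(\alpha)-\Pi_\eps$. Since $\tau_\eps\to\tau^*$ uniformly, $\Pi_\eps\to\Pi$. The inclusions in Claim \ref{cl:lower} give $M_\eps\to M^*$ in the Hausdorff metric.

For $a\in S$, the facts $v^*\ge W$ and $v^*(r^*)=0$ imply $\tau^*(a)=u(a,r^*)$. This gives the second expression for $U_P^*(\alpha)$.

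The first statement of Corollary \ref{cor:indep} follows from Claims \ref{cl:upper} and \ref{cl:lower}. The second follows because focused menus and forbidden intervals are defined by $r^*$ alone. \qed

\subsection{Proof of Proposition \ref{prop:impl}}

A menu with one plan implements its action. Now let $M$ implement a nondegenerate $\alpha$. By (\ref{eq:onpath}), no $a\in S$ has $\rho(a)=r^*$, since that action alone would be an equilibrium. By (\ref{eq:between}), there are $b,c\in S$ with $\rho(b)<r^*<\rho(c)$. Some mixture of $b$ and $c$ has reply $r^*$. Every such mixture is an equilibrium, so it equals $\alpha$. This proves (a). For $a\in S$ and $r\in I(a)\setminus\{r^*\}$, Claims \ref{cl:block} and \ref{cl:upper} give
\[
u(a,r)-u(a,r^*)<V_M(r)-V_M(r^*)\le v^*(r),
\]
which is (b).

Suppose also that $u_r$ is continuous. Take $r_n\uparrow r^*$ and $(a_n,t_n)\in B_M(r_n)$. Along a subsequence, these plans converge to some $(a',t')\in B_M(r^*)$. Claim \ref{cl:block} gives $\rho(a_n)>r_n$, so $\rho(a')\ge r^*$. Some mixture of $a'$ and $b$ is then an equilibrium, which forces $a'=c$. Optimality of $a_n$ at $r_n$ and of $b$ at $r^*$ gives
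\[
u(a_n,r^*)-u(a_n,r_n)\le u(b,r^*)-u(b,r_n).
\]
Dividing by $r^*-r_n$ and taking limits yields $u_r(c,r^*)\le u_r(b,r^*)$.

Conversely, assume (a), (b), and $u_r(b,r^*)>u_r(c,r^*)$. Offer $b$ and $c$ at prices $u(b,r^*)$ and $u(c,r^*)$, together with all plans $(a,\tau_\eps(a))$. This menu has value function $\Gamma_\eps v_\eps=v_\eps$, so no plan $(a,\tau_\eps(a))$ is optimal on $I(a)$. The slope condition gives an $\eta>0$ such that the on-path plan for $c$ beats that for $b$ on $(r^*-\eta,r^*)$, and the reverse holds on $(r^*,r^*+\eta)$. At distance at least $\eta$ from $r^*$, condition (b) holds with $v_\eps$ in place of $v^*$ for small $\eps$, by compactness and uniform convergence. The menu is then focused by Claim \ref{cl:block}. Its optimal plans at $r^*$ are the two on-path plans, so by (a) it implements $\alpha$. \qed

\section{Proofs for Sections \ref{sec:ranked} and \ref{sec:disc}}

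Under Assumption \ref{as:rank}, $u(a,r)=u(\underline a,r)+U(a,h(r))$, where $U(a,\theta):=\int_{\underline a}^a\phi(x,\theta)\,dx$ has strictly increasing differences. The agent's choice depends on $r$ only through $\theta=h(r)$, so I speak of plans that are optimal at $\theta$.

\subsection{Proof of Theorem \ref{thm:ranked}}

Let $\widehat\tau$ be the right side of (\ref{eq:closed}), and put $\widehat v(r):=\max_a[u(a,r)-\widehat\tau(a)]$. The derivative of $U(a,\theta)-\widehat\tau(a)$ in $a$ has the sign of $\theta-\vartheta(a)$. This function is therefore maximized at every $a$ with $\vartheta(a)=\theta$, and at an endpoint of $A$ if there is no such $a$. In particular, $\widehat v(r^*)=0$.

By construction, $h^-(a)\le\vartheta(a)\le h^+(a)$. So some $s\in I(a)$ has $h(s)=\vartheta(a)$, and $a$ attains $\widehat v(s)$. It follows that $P\widehat v=\widehat\tau$. It thus suffices to show that $v^*=\widehat v$.

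\emph{Step 1: $v^*\le\widehat v$.} Let $M$ be focused. Then $V_M-\widehat v=J\circ h$ for the continuous function
\[
J(\theta):=\max_{(a,t)\in M}[U(a,\theta)-t]-\max_{a\in A}[U(a,\theta)-\widehat\tau(a)].
\]
Take $\theta\in\Theta$ with $\theta<\theta^*$, and a plan $(a,t)\in M$ that is optimal at $\theta$. By Claim \ref{cl:block}, $h$ does not take the value $\theta$ on $I(a)$. This interval contains $r^*$, so $\theta<h^-(a)\le\vartheta(a)$. For each $\theta'\in(\theta,\vartheta(a)]$, the function $U(\cdot,\theta')-\widehat\tau$ has a maximizer $b\le a$. Hence
\[
J(\theta')-J(\theta)\ge[U(a,\theta')-U(a,\theta)]-[U(b,\theta')-U(b,\theta)]\ge0 .
\]
Thus, at each point below $\theta^*$, $J$ is at least as large on a right neighborhood. For any $\theta_0<\theta^*$, the largest point of $[\theta_0,\theta^*]$ at which $J\ge J(\theta_0)$ must then be $\theta^*$. So $J(\theta_0)\le J(\theta^*)$.

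For $\theta>\theta^*$, the symmetric argument starts from $\theta>h^+(a)\ge\vartheta(a)$ and gives the same bound. Therefore $V_M-\widehat v\le J(\theta^*)=V_M(r^*)$. Corollary \ref{cor:indep} gives $v^*\le\widehat v$.

\emph{Step 2: $v^*\ge\widehat v$.} Define the compact set
\[
A^*:=\{a\le a^*:h^-(a)=\vartheta(a)\}\cup\{a\ge a^*:h^+(a)=\vartheta(a)\}.
\]
It contains $\underline a$, $a^*$, and $\overline a$. It also contains the least action at which $\vartheta$ takes any given value below $\theta^*$, and the greatest action at which $\vartheta$ takes any given value above $\theta^*$. So the maximum defining $\widehat v$ is always attained in $A^*$. For $\eta>0$, let
\[
Q_\eta:=\{(a,\ \widehat\tau(a)+\eta|a-a^*|):a\in A^*\}.
\]

Take $a\in A^*$ with $a<a^*$, and $s\in I(a)$, so that $h(s)\ge\vartheta(a)$. If $\vartheta(a)=\theta^*$, put $b:=a^*$. Otherwise, choose $\theta'\in(\vartheta(a),\theta^*)$ with $\phi(x,\theta')-\phi(x,\vartheta(a))<\eta$ for all $x$, and let $b$ be the least action with $\vartheta(b)=\theta'$. In both cases $b\in A^*\cap(a,a^*]$. At $s$, switching from $a$ to $b$ gains
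\[
\int_a^b[\phi(x,h(s))-\phi(x,\vartheta(x))+\eta]\,dx>0 .
\]
Symmetrically, no offered $a>a^*$ is optimal on $I(a)$. Since $I(a^*)=\{r^*\}$, Claim \ref{cl:block} shows that $Q_\eta$ is focused. Also, $V_{Q_\eta}(r^*)=0$ and $V_{Q_\eta}\ge\widehat v-\eta(\overline a-\underline a)$. Apply Claim \ref{cl:upper} and let $\eta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm:multi}}

Let the contract $M$ implement $\alpha$, and let $B(\theta)$ be its set of optimal plans at $\theta\in\Theta$. An equilibrium is a $\beta\in\Delta(B(\theta))$ with $G(\beta)=\theta$. By Lemma \ref{lem:ivt},
\begin{equation}\label{eq:up}
G(\beta)>\theta\qquad\text{for all }\theta<\theta^*\text{ and }\beta\in\Delta(B(\theta)).
\end{equation}
Let $c(\theta)$ be the lowest optimal action at $\theta$, and put $c^*:=c(\theta^*)\le a_\alpha$. By increasing differences, $c$ is nondecreasing. With the closed graph of $B$, this gives $c(\theta)\to c^*$ as $\theta\uparrow\theta^*$. Hence $G(c^*)\ge\theta^*$, which is also trivially true if $\theta^*=\min\Theta$.

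If $c^*<a_\alpha$, no mixture of $c^*$ and $a_\alpha$ with positive weight on $c^*$ has $G=\theta^*$, since it would be a second equilibrium. By continuity, whether or not $c^*<a_\alpha$,
\begin{equation}\label{eq:last}
m(c^*,a_\alpha)\ge\theta^*.
\end{equation}
In particular, $G(a_\alpha)\ge\theta^*$. Symmetrically, $G(\max S)\le\theta^*$.

\emph{Upper bound.} Fix $\eta>0$. There is a $\delta>0$ such that
\[
m(c(\theta),c(\theta'))\ge\theta'-\eta\qquad\text{whenever }\theta\le\theta'\le\theta^*\text{ and }\theta'-\theta\le\delta .
\]
Otherwise, by compactness and the continuity of $m$, there would be $\xi\le\theta^*$ and actions $b,b'\le c^*$, both optimal at $\xi$, with $m(b,b')\le\xi-\eta$. If $\xi<\theta^*$, this contradicts (\ref{eq:up}). If $\xi=\theta^*$, then $b=b'=c^*$, which contradicts $G(c^*)\ge\theta^*$.

Take a grid $\min\Theta=\xi_0\le\dots\le\xi_N=\xi_{N+1}=\theta^*$ with mesh at most $\delta$. Put $b_0:=\underline a$, $b_{k+1}:=c(\xi_k)$ for $0\le k\le N$, and $b_{N+2}:=a_\alpha$. Then $m(b_k,b_{k+1})\ge\xi_k-\eta$ for every $k$. This is trivial for $k=0$, follows from the choice of $\delta$ for $1\le k\le N$, and follows from (\ref{eq:last}) for $k=N+1$.

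Let $t_0:=0$, and let $t_{k+1}$ be the transfer of the plan with action $b_{k+1}$ that is optimal at $\xi_k$. Optimality gives
\[
t_{k+1}-t_k\le\int_{b_k}^{b_{k+1}}\phi(x,\xi_k)\,dx .
\]
Deleting repeated actions leaves a chain in which the link from $b_k$ to $b_{k+1}$ has threshold at least $\xi_k-\eta$. Summing over $k$, the on-path transfer at $a_\alpha$ is at most $T+(\overline a-\underline a)\,\omega(\eta)$, where $\omega$ is a modulus of continuity of $\phi$. Let $\eta\downarrow0$ and apply (\ref{eq:UP}).

\emph{Lower bound.} Extend $\phi$ continuously to $A\times\mathbb R$, keeping it strictly increasing in $\theta$. Fix a chain. Its thresholds $\theta_k$ are nondecreasing, so one can choose $\theta_0'<\dots<\theta_{n-1}'$ with $\theta_k-\eta<\theta_k'<\theta_k$. Offer each $b_k$ at $t_k$, where
\[
t_0:=0,\qquad t_{k+1}:=t_k+\int_{b_k}^{b_{k+1}}\phi(x,\theta_k')\,dx .
\]
Also offer each $a\in S$ at $t_n+u(a,r^*)-u(a_\alpha,r^*)$. The agent's gain from replacing $b_k$ by $b_{k+1}$ has the sign of $\theta-\theta_k'$.

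At $\theta<\theta^*$, no action above $a_\alpha$ is optimal, and there are two cases. If only $a_\alpha$ is optimal, then $G(a_\alpha)\ge\theta^*>\theta$. Otherwise, the optimal actions lie in $\{b_k,b_{k+1}\}$ for some $k$ with $\theta\le\theta_k'$, and all their mixtures have $G\ge\theta_k>\theta$. At $\theta>\theta^*$, only $\max S$ is optimal, and $G(\max S)\le\theta^*<\theta$. At $\theta^*$, the optimal actions are exactly those in $S$. A distribution on $S$ with $G=\theta^*$ is also an equilibrium of $M$, so it equals $\alpha$. The contract therefore implements $\alpha$. As $\eta\downarrow0$, $t_n$ tends to the sum associated with the chain. \qed

\subsection{Proof of Proposition \ref{prop:mpg}}

Let $A=\{a^*,b_1,\dots,b_n,c_1,\dots,c_n\}$, $R=[-m-1,n+1]$, and $M_0=\{(b_1,0)\}$. Let $u_O=-(r-p(a))^2$, with $p(a^*)=0$, $p(b_k)=-m-1$, and $p(c_k)=n+1$. The target is $a^*$, so $r^*=0$. Put $E_{jk}:=0$ if $j=k$ and $E_{jk}:=-2$ otherwise. At the test points $q=-i$ for $1\le i\le m$ and $q=j$ for $1\le j\le n$, set
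\[
g(b_k,-i)=K+C_{ik},\qquad g(c_k,-i)=K+D_{ik},\qquad g(b_k,j)=g(c_k,j)=K+E_{jk}.
\]
Let $u(a^*,\cdot)=0$, and let $u(a,r)=\max_q\big(g(a,q)-2(K+1)|r-q|\big)^+$ for $a\ne a^*$. Each term vanishes at distance $1/2$ or more from its test point. For a vector $x$, write $\widetilde x_j:=\max_k(E_{jk}+x_k)\ge x_j$. Since $C_{ik}\in[0,1]$, replacing $x$ by $\widetilde x$ leaves the left side of (\ref{eq:trop}) unchanged.

Suppose that (\ref{eq:trop}) has a solution $x$. Replacing it by $\widetilde x$ and adding a constant, assume that $x_1=0$ and $\max_kx_k\le2$. For small $\eta>0$, offer the subsidy $x_k$ for $b_k$, $x_k-\eta$ for $c_k$, and $2+\eta$ for $a^*$. At $r\ge0$, $b_k$ beats $c_k$. At $r\le0$, either $u(b_k,r)=0$ and $a^*$ beats $b_k$, or $u(b_k,r)=K+C_{ik}-2(K+1)|r+i|$ for some $i$ and some $c_l$ beats $b_k$ by (\ref{eq:trop}). By Claim \ref{cl:block} the contract is focused, and only $a^*$ is optimal at $0$. So $\Pi\le2$.

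Conversely, suppose that a contract implements $a^*$ with agent payoff below $K-2$. Let $x_k$ and $z_k$ be the largest subsidies for $b_k$ and $c_k$, equal to $-\infty$ if the action is not offered. Then $x_1\ge0$, so $b_1$ beats $a^*$ at every test point. By Claim \ref{cl:block}, no $b_k$ is optimal at $-i$ and no $c_k$ is optimal at $j$. Thus $\max_k(C_{ik}+x_k)<\max_k(D_{ik}+z_k)$ for all $i$, and $\widetilde z_j<\widetilde x_j$ for all $j$. Therefore
\[
\max_k(C_{ik}+\widetilde x_k)<\max_k(D_{ik}+\widetilde z_k)<\max_k(D_{ik}+\widetilde x_k),
\]
and $\widetilde x\in\mathbb R^n$ solves (\ref{eq:trop}). \qed

\subsection{Proof of Proposition \ref{prop:np}}

I reduce from satisfiability. Take a formula with $m$ clauses and $n$ variables. The actions are the target $a^*$, the outside option $a_0$, and the $2n$ literals, with $M_0=\{(a_0,0)\}$. Let $R=[-1,2n]\times[0,1]$ and $u_O=-\|r-p(a)\|_2^2$, so that $\rho(\beta)=\int p\,d\beta$. Put $p(a^*)=(0,0)$ and $p(a_0)=(-1,0)$. The two literals of variable $j$ have $p=(2j-1,1)$ and $p=(2j,1)$.

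Give clause $i$ the point $q_i:=(-\frac i{m+1},0)$, and give variable $j$ the point $z_j:=(2j-\frac12,1)$. Let $\delta:=\frac1{20(m+n)}$. The sup-norm balls of radius $2\delta$ around these points are disjoint, and the clause balls lie in $\{-1<r_1<0\}$. The ball around $z_j$ misses the segments from the origin to the two points $p$ of variable $j$, since their sup-norm distance from $z_j$ is at least $\frac1{4j+2}$.

Let $\psi_q(r):=(1-\|r-q\|_\infty/\delta)^+$. Set $u(a^*,\cdot)=0$ and $u(a_0,\cdot)=\sum_i\psi_{q_i}$. For a literal $\ell$ of variable $j$, set
\[
u(\ell,\cdot)=2\psi_{z_j\pm(\delta/2,0)}+\sum_{i:\ \ell\text{ is in clause }i}\psi_{q_i},
\]
with opposite signs for the two literals of $j$. All payoffs vanish at $r^*=(0,0)$, so the least agent payoff is nonnegative.

Suppose that the formula has a satisfying assignment. Add to $M_0$ a subsidy $2\eta$ for $a^*$ and a subsidy $\eta$ for each true literal. Outside the balls, only $a^*$ is optimal. In a clause ball, some true literal beats $a_0$, so the reply to any optimal mixture has $r_1\ge0$ and lies outside the ball. In the ball of variable $j$, only $a^*$ and the true literal of $j$ can be optimal, so the reply again lies outside the ball. Hence the contract implements $a^*$ for every $\eta>0$, and the least agent payoff is $0$.

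Conversely, suppose that a contract implements $a^*$ with agent payoff $\pi<1$. Let $x(a)$ be the largest subsidy for $a$, equal to $-\infty$ if $a$ is not offered. Then $x(a)\le\pi=x(a^*)$ for all $a$, and $x(a_0)\ge0$. Call a literal $\ell$ \emph{selected} if $x(\ell)\ge x(a_0)$.

Every clause contains a selected literal. If clause $i$ did not, take a point $r$ on the horizontal axis, within $\delta$ of $q_i$, with $\psi_{q_i}(r)=\pi-x(a_0)$. Both $a_0$ and $a^*$ are optimal at $r$, and $r$ is the reply to a mixture of the two. This would be a second equilibrium.

No variable has both literals selected. If variable $j$ did, with subsidies $x,x'\in[0,1)$, consider the segment between the points $z_j\pm(\delta/2,0)$. Along it the two literals yield $2\lambda+x$ and $2(1-\lambda)+x'$, for $\lambda\in[0,1]$. These are equal at some point $r$, where their common value is at least $1$, while every other action yields at most $\pi<1$. The point $r$ is the reply to a mixture of the two literals, which would again be a second equilibrium.

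The selected literals therefore extend to a satisfying assignment. So the least agent payoff is at least $1$ when the formula is unsatisfiable. \qed

\end{document}
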